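\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage[shortlabels]{enumitem}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Colorful $k$-Center via Connected Components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In \textit{colorful $k$-center}, the points of a metric space come in $\omega$ colors, and $k$ balls of the least possible radius must cover a prescribed number of points of every color. Jia, Sheth, and Svensson gave a $3$-approximation algorithm for constant $\omega$.

We give a short, self-contained proof of their theorem that treats all $\omega$ at once. Their decomposition into dense and sparse points is replaced by the connected components of an intersection graph of balls. Each component either fits in one ball of triple radius, or consists of centers that are cheap to close.

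With two further lemmas, the running time drops from $n^{O(\omega^2)}$ to $n^{O(\omega)}$, a bound previously obtained with ratio $4$.
\end{abstract}

\section{Introduction}

The input to the \textit{colorful $k$-center} problem \cite{BIPV} is a metric space on a set $P$ of $n$ points, a partition of $P$ into color classes $\C_1,\dots,\C_\omega$, integer requirements $p_1,\dots,p_\omega$, and an integer $k$. We seek at most $k$ centers in $P$ and a radius $\rho$, as small as possible, such that for every $\ell$ at least $p_\ell$ points of $\C_\ell$ lie within distance $\rho$ of a center. The requirements keep a solution from treating a whole group as outliers.

With one color the problem has a $2$-approximation \cite{CGK,HPST}, and no better ratio is possible unless $\mathrm{P}=\mathrm{NP}$ \cite{HN}. With more colors it contains subset-sum with small numbers, and the natural linear program has an unbounded integrality gap. Bandyapadhyay, Inamdar, Pai, and Varadarajan \cite{BIPV} rounded that program using $\omega-1$ extra centers. Jia, Sheth, and Svensson showed how to do without the extra centers. Our main purpose is a simpler proof of their result, both for two colors \cite[Theorem~1]{JSS} and for any constant number.

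\begin{theorem}[\cite{JSS}]\label{thm:main}
For every constant $\omega$, colorful $k$-center with $\omega$ colors has a polynomial-time $3$-approximation algorithm.
\end{theorem}

Call the points that a center gains when its radius is tripled its \textit{ring}. After guessing a few centers, we either have room for the extra centers, or we have a surplus of coverage worth $3\omega$ rings of the remaining optimal centers. We discard all candidate centers with larger rings and look at the intersection graph of the remaining balls. A component that fits in one tripled ball becomes a single subset-sum item. In every other component, each tripled ball is covered by three rings (Lemma~\ref{lem:rings}), so the surplus pays for closing the extra centers.

The outline comes from \cite{JSS}: merge nearby optimal balls, guess those of largest gain, and divide the rest between dynamic programming and the rounding of \cite{BIPV}. The simplification lies in how the rest is divided. In \cite{JSS}, dense sets are peeled off one at a time using two thresholds. One must then prove that no optimal ball straddles a peeled set, choose a center inside each such set, and add constraints to the linear program to exclude heavy clusters. For more colors the definitions and lemmas are restated in a second, more general form. None of these steps is needed here. No candidate ball can straddle two components, a hub covers its whole component, and Lemma~\ref{lem:rings} mentions neither colors nor thresholds. We do not reprove the other results of \cite{JSS}, namely the ratio $2$ for well-separated instances and the integrality gaps.

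Since Lemma~\ref{lem:rings} is a statement about sets, we are free to change how rings are measured. This gives the following improvement, which to our knowledge is new.

\begin{theorem}\label{thm:fast}
Colorful $k$-center has a $3$-approximation algorithm with running time $n^{O(\omega)}$.
\end{theorem}

\textbf{Related work.} The algorithm of \cite{JSS} takes time $n^{O(\omega^2)}$. Independently, Anegg, Angelidakis, Kurpisz, and Zenklusen \cite{AAKZ} obtained ratio $4$ in time $n^{O(\omega)}$ by a round-or-cut method. Inamdar and Varadarajan \cite{IV} gave an approach based on greedy clustering. Anegg, Vargas Koch, and Zenklusen \cite{AVZ} developed it into $O(2^\omega)$-approximations under constraints on the centers, and extended the technique of \cite{JSS} to a $7$-approximation under a knapsack constraint.

\textbf{Organization.} Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}. Section~\ref{sec:fast} proves Theorem~\ref{thm:fast}. We use only two outside facts. An optimal extreme point of a feasible, bounded linear program can be found in polynomial time. If the program has $t$ constraints besides the bounds $0\le y_j\le1$, then an extreme point has at most $t$ fractional coordinates.

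\section{A 3-Approximation Algorithm}\label{sec:main}

To \textit{guess} an object means to try all its possible values, abandon the trials in which a step fails, and return the best solution found. We first guess the optimal radius $\rho$, which is zero or one of the pairwise distances.

\textbf{Notation:} Join two points by an edge if their distance is at most $\rho$. For a point or set $Z$, let $\B_t(Z)$ be the set of points reachable from $Z$ by a path of at most $t$ edges, and write $\B=\B_1$. The \textit{ring} of a point $c$ is
\[
\R(c)=\B_3(c)\setminus\B(c).
\]
Let $\chi(Z)=(|Z\cap\C_1|,\dots,|Z\cap\C_\omega|)$ and $p=(p_1,\dots,p_\omega)$. Vectors are compared coordinatewise. An optimal solution $OPT$ has $|OPT|\le k$ and $\chi(\B(OPT))\ge p$. By the triangle inequality, it suffices to find at most $k$ centers $C$ with $\chi(\B_3(C))\ge p$.

\subsection{The Pseudo-Approximation Algorithm}

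The first lemma is the rounding of \cite{BIPV}, whose clustering step goes back to \cite{CGK,HPST}. We prove it in the form we need, with centers restricted to a set $W$.

\begin{lemma}\label{lem:pseudo}
Given $W,Y\subseteq P$, an integer $k'$, and an integer vector $v$, suppose that some $O'\subseteq W$ has $|O'|\le k'$ and $\chi(Y\cap\B(O'))\ge v$. Then we can find in polynomial time a set $T\subseteq W$ with $|T|\le k'+\omega$ and $\chi(Y\cap\B_3(T))\ge v$.
\end{lemma}

\begin{proof}
Compute $x\in[0,1]^W$ and $z\in[0,1]^Y$ satisfying
\begin{equation}\tag{LP1}
\sum_{c\in W}x_c\le k',\qquad
\sum_{j\in Y}z_j\,\chi(\{j\})\ge v,\qquad
z_j\le\sum_{c\in W\cap\B(j)}x_c\quad\forall j\in Y.
\end{equation}
The indicator vectors of $O'$ and $Y\cap\B(O')$ show that a solution exists. Start with $S=\emptyset$. While $Y$ has an unclustered point of positive $z$-value, add to $S$ such a point $j$ with $z_j$ largest, and form a cluster $D_j$ from all unclustered points of $Y\cap\B_2(j)$. As $z_j>0$, we can pick $c_j\in W\cap\B(j)$, and then $D_j\subseteq Y\cap\B_3(c_j)$.

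The balls $\B(j)$, $j\in S$, are disjoint, so $\sum_{j\in S}z_j\le k'$. Also $z_i\le z_j$ for $i\in D_j$, and unclustered points have $z$-value zero. Hence $y=(z_j)_{j\in S}$ is a solution of value at most $k'$ to
\begin{equation}\tag{LP2}
\text{minimize}\ \sum_{j\in S}y_j\quad\text{subject to}\quad
\sum_{j\in S}y_j\,\chi(D_j)\ge v,\quad y\in[0,1]^S.
\end{equation}
An optimal extreme point $y$ has at most $k'$ coordinates equal to one and at most $\omega$ fractional ones. Since the clusters are disjoint, $T=\{c_j:y_j>0\}$ is as required.
\end{proof}

\subsection{Phase I}

This phase prepares for the $\omega$ extra centers by tripling a few balls. For a pair of sets $A,O\subseteq P$, write
\[
U=\B_3(A)\cup\B(O)\qquad\text{and}\qquad X=P\setminus\B_3(A).
\]
The algorithm will guess the set $A$ and the vector $\tau$ of the next lemma. The set $O$ appears only in the analysis.

\begin{lemma}\label{lem:guess}
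There are $A,O\subseteq P$ with $|A|\le\omega+3\omega^2$ and a vector $\tau\in\{0,\dots,n\}^\omega$ such that $\chi(X\cap\R(c))\le\tau$ for all $c\in O$, and one of the following holds:
\begin{enumerate}[(a)]
\item $|A|+|O|\le k-\omega$ and $\chi(U)\ge p$;
\item $|A|+|O|\le k$ and $\chi(U)\ge p+3\omega\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start from $A=\emptyset$ and $O=OPT$. The moves below never shrink $U$ and never increase $|A|+|O|$.

\textit{Merging.} If two centers of $O$ are joined by a path of at most four edges, some point $q$ is within two edges of both, so $\B_3(q)$ contains both their balls. Remove the two centers from $O$ and add $q$ to $A$. This decreases $|A|+|O|$. If we can merge $\omega$ times, we stop, and (a) holds with $\tau=(n,\dots,n)$. Otherwise we get stuck with $|A|<\omega$, and then
\begin{equation}\label{eq:sep}
\R(c)\cap\B(O)=\emptyset\qquad\text{for all }c\in O.
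\end{equation}

\textit{Tripling.} For each color $\ell$ in turn, do the following $3\omega$ times, unless $O$ becomes empty: move from $O$ to $A$ a center $c$ maximizing $\chi_\ell(\B_3(c)\setminus U)$. If $O$ ends up empty, (b) holds with $\tau=0$. Otherwise, for the final $O$ and $U$, set
\[
\tau_\ell=\max_{c\in O}\chi_\ell(\B_3(c)\setminus U).
\]
A center attaining this maximum was available at every move, and $U$ only grew. So each of the $3\omega$ moves for color $\ell$ added at least $\tau_\ell$ points of that color to $U$, which gives (b). Finally, \eqref{eq:sep} survives removals from $O$, so $X\cap\R(c)\subseteq\B_3(c)\setminus U$ for all $c\in O$.
\end{proof}

\subsection{Phase II}

We now split a set of candidate centers into components. We use that
\begin{equation}\label{eq:meet}
\B(c)\cap\B(c')\ne\emptyset\quad\Longrightarrow\quad\B(c)\subseteq\B_3(c').
\end{equation}

\begin{definition}
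For $Q\subseteq P$, let $G_Q$ be the graph on $Q$ in which distinct $c,c'$ are adjacent when $\B(c)\cap\B(c')\neq\emptyset$. A connected component $K$ of $G_Q$ is \textbf{narrow} if $\B(K)\subseteq\B_3(h)$ for some $h\in K$, called a \textbf{hub}. Otherwise it is \textbf{wide}.
\end{definition}

\begin{lemma}\label{lem:rings}
If $c$ lies in a wide component of $G_Q$, then there are $c',c''\in Q$ with
\[
\B_3(c)\subseteq\R(c)\cup\R(c')\cup\R(c'').
\]
\end{lemma}

\begin{proof}
If $c$ were adjacent to all the rest of its component, it would be a hub by \eqref{eq:meet}. So $G_Q$ has a path $c,c',c''$ with $\B(c)\cap\B(c'')=\emptyset$. Given $q\in\B_3(c)$, let $a$ be the first of $c,c',c''$ with $q\notin\B(a)$. It exists because $\B(c)$ and $\B(c'')$ are disjoint. If $a=c$, then $q\in\B_3(a)$ by assumption. If not, then $q$ lies in the preceding ball, so $q\in\B_3(a)$ by \eqref{eq:meet}. In both cases $q\in\R(a)$.
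\end{proof}

The algorithm is as follows.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!15]
\begin{enumerate}[leftmargin=*]
\item Guess $A$ and $\tau$, and let $Q=\{c\in P:\chi(X\cap\R(c))\le\tau\}$. Let $K_1,\dots,K_m$ be the narrow components of $G_Q$, with hubs $h_1,\dots,h_m$, and let $W$ be the union of the wide components. Put $X_i=X\cap\B(K_i)$ and $Y=X\cap\B(W)$.
\item Guess $k_N$ and $u$, and find $I\subseteq\{1,\dots,m\}$ with $|I|=k_N$ and $\sum_{i\in I}\chi(X_i)=u$.
\item Guess $k_W$ and $v$, and apply Lemma~\ref{lem:pseudo} to $W,Y,k_W,v$ to obtain $T\subseteq W$.
\item While $|A|+|I|+|T|>k$, delete any point from $T$. Output $C=A\cup\{h_i:i\in I\}\cup T$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Balls from different components do not meet, so $\B_3(A),X_1,\dots,X_m,Y$ are pairwise disjoint. Step~2 is a dynamic program: for $i=1,\dots,m$, store one subset of $\{1,\dots,i\}$ for each attainable pair of size and sum. There are at most $(n+1)^{\omega+1}$ such pairs. We guess $O(\omega^2)$ points and integers between $0$ and $n$, so the total time is $n^{O(\omega^2)}$.

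Take $A,O,\tau$ from Lemma~\ref{lem:guess}, so that $O\subseteq Q$. Let $I^*=\{i:O\cap K_i\neq\emptyset\}$, and consider the guesses
\[
k_N=|I^*|,\qquad u=\sum_{i\in I^*}\chi(X_i),\qquad
k_W=|O\cap W|,\qquad v=\chi(Y\cap\B(O\cap W)).
\]
Steps 2 and 3 succeed, as witnessed by $I^*$ and $O\cap W$. Every point of $U$ lies in $\B_3(A)$, in some $X_i$ with $i\in I^*$, or in $Y\cap\B(O\cap W)$. Therefore
\begin{equation}\label{eq:count}
k_N+k_W\le|O|\qquad\text{and}\qquad\chi(\B_3(A))+u+v\ge\chi(U).
\end{equation}
Each hub $h_i$ covers $X_i$. So, by disjointness, the centers chosen before Step~4 cover at least $\chi(U)$. Moreover $|T|\le k_W+\omega$, so $|A|+|I|+|T|\le|A|+|O|+\omega$.

In case (a), Step~4 deletes nothing and $\chi(\B_3(C))\ge\chi(U)\ge p$. In case (b), it stops at the latest when $|T|\le k_W$, hence after at most $\omega$ deletions. Deleting $c\in T$ can uncover only points of $X\cap\B_3(c)$, and $\chi(X\cap\B_3(c))\le3\tau$ by Lemma~\ref{lem:rings} and the definition of $Q$. Thus $\chi(\B_3(C))\ge\chi(U)-3\omega\tau\ge p$.
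\end{proof}

\section{Dependence on the Number of Colors}\label{sec:fast}

The exponent $\omega^2$ arose from tripling $3\omega$ balls for each color. We now triple $4\omega$ balls in total, and measure rings in all colors together. For a positive vector $g$ and a nonnegative vector $a$, let $\|a\|_g=\sum_\ell a_\ell/g_\ell$. Let $\one$ be the all-ones vector.

The first lemma replaces the tripling step. It maximizes the smoothed Nash product, with an exchange argument like that of Fain, Munagala, and Shah \cite{FMS}.

\begin{lemma}\label{lem:nash}
There are $A,O\subseteq P$ with $|A|\le5\omega$ such that either condition (a) of Lemma~\ref{lem:guess} holds, or for some $g\in\{1,\dots,n+1\}^\omega$,
\begin{equation}\label{eq:nash}
|A|+|O|\le k,\qquad\chi(U)\ge p+g-\one,\qquad
\|\chi(X\cap\R(c))\|_g<\tfrac13\quad\forall c\in O.
\end{equation}
\end{lemma}

\begin{proof}
Merge as in Lemma~\ref{lem:guess}. Either we reach (a), or we get stuck at a pair $A_0,O_0$ that satisfies \eqref{eq:sep} and covers a set $U_0$ with $\chi(U_0)\geq p$. For $E\subseteq O_0$ define $f(E)=\one+\chi(\B_3(E)\setminus U_0)$. Among the sets $E$ of size $\min\{4\omega,|O_0|\}$, choose one maximizing $\prod_\ell f_\ell(E)$. Put $g=f(E)$, $A=A_0\cup E$, and $O=O_0\setminus E$. Then $U=U_0\cup\B_3(E)$, and the first two claims in \eqref{eq:nash} hold.

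For the third, let $c\in O$, so that $|E|=4\omega$. The vectors $g-f(E\setminus\{e\})$, $e\in E$, count disjoint subsets of $\B_3(E)\setminus U_0$, so they sum to at most $g-\one$. Hence one of them, say $\alpha=g-f(E\setminus\{e\})$, has $\|\alpha\|_g<\omega/|E|=1/4$. Let $\beta=\chi(X\cap\R(c))$. By \eqref{eq:sep}, the set $X\cap\R(c)$ avoids $U$, so exchanging $e$ for $c$ gives an $f$-value of at least $g-\alpha+\beta$. By the choice of $E$,
\[
1\ge\prod_\ell\Bigl(1-\frac{\alpha_\ell}{g_\ell}+\frac{\beta_\ell}{g_\ell}\Bigr)
\ge\prod_\ell\Bigl(1-\frac{\alpha_\ell}{g_\ell}\Bigr)\Bigl(1+\frac{\beta_\ell}{g_\ell}\Bigr)
\ge(1-\|\alpha\|_g)(1+\|\beta\|_g).
\]
It follows that $\|\beta\|_g<1/3$.
\end{proof}

The second lemma replaces the deletions by iterated rounding in the style of \cite{BF,KLRTVV}.

\begin{lemma}\label{lem:iter}
In the setting of Lemma~\ref{lem:pseudo}, let $g$ be a positive integer vector with $\|\chi(Y\cap\B_3(c))\|_g<1$ for all $c\in W$. Then we can find in polynomial time a set $T\subseteq W$ with $|T|\le k'$ and $\chi(Y\cap\B_3(T))\ge v-g+\one$.
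\end{lemma}

\begin{proof}
Form the clusters and LP2 as before, and note that $\|\chi(D_j)\|_g<1$ for all $j\in S$. Repeat the following. Compute an optimal extreme point $y$ and permanently fix its integral coordinates. Let $F$ be the set of fractional coordinates, and stop if $F=\emptyset$. Otherwise, let $L$ be the set of colors whose constraints are still present. Then
\[
\sum_{\ell\in L}\sum_{j\in F}\frac{\chi_\ell(D_j)}{g_\ell}<|F|\le|L|,
\]
so some $\ell\in L$ has $\sum_{j\in F}\chi_\ell(D_j)\le g_\ell-1$. Remove the constraint of this color. The clusters already fixed to one contain at least $v_\ell-g_\ell+1$ of its points.

The current $y$ stays feasible, so the objective value never exceeds $k'$. After at most $\omega$ removals, $y$ is integral and satisfies all remaining constraints. Take $T=\{c_j:y_j=1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fast}]
Take $A$ and $O$ from Lemma~\ref{lem:nash}, and guess $A$ and which alternative holds. Under (a), the algorithm of Section~\ref{sec:main} succeeds with $\tau=(n,\dots,n)$. Otherwise, guess $g$ and run that algorithm with
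\[
Q=\{c\in P:\|\chi(X\cap\R(c))\|_g<1/3\}\supseteq O,
\]
using Lemma~\ref{lem:iter} in Step~3. Its extra hypothesis follows from Lemma~\ref{lem:rings}, since $Y\subseteq X$. By \eqref{eq:count} and \eqref{eq:nash}, we open at most $|A|+k_N+k_W\le k$ centers, so nothing is deleted, and they cover at least $\chi(U)-g+\one\ge p$. Only $O(\omega)$ points and integers are guessed, so the running time is $n^{O(\omega)}$.
\end{proof}

\end{document}
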